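\documentclass[a4paper]{scrartcl}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[inline]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Breaking symmetries of uncountable graphs by edge colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lehner proved that a countable graph $G$ with infinite edge motion has distinguishing index $D'(G)\le 2$. We determine $D'(G)$ for graphs with infinite edge motion of every cardinality. Two colours suffice unless some connected set of vertices incident to $\kappa$ edges has more than $2^\kappa$ interchangeable copies. In particular, they suffice if the edge motion is an infinite cardinal $m$ and $G$ has at most $2^m$ vertices, and this bound is sharp. We also answer two questions of Stawiski and Wilson.
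\end{abstract}

\section{Introduction}

A vertex or edge colouring of a graph is distinguishing if every non-trivial automorphism changes it. Such colourings were studied by Babai~\cite{babai77} and later by Albertson and Collins~\cite{ac}. The least number of colours in a distinguishing edge colouring of $G$ is the distinguishing index $D'(G)$ of Kalinowski and Pil\'sniak~\cite{kp}.

Few colours tend to be enough when all non-trivial automorphisms move many elements. Confirming a conjecture of Tucker~\cite{tucker}, Babai~\cite{babai22} showed that a connected, locally finite graph has a distinguishing $2$-vertex colouring if all its non-trivial automorphisms move infinitely many vertices. For edge colourings, Broere and Pil\'sniak~\cite{bp} conjectured that countability can replace local finiteness. Lehner proved this in the following form.

\begin{thm}[Lehner~\cite{lehner}]
\label{thm:lehner}
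If $G$ is countably infinite and has infinite edge motion, then it has $2^{\aleph_0}$ pairwise non-isomorphic distinguishing $2$-edge colourings.
\end{thm}

Lei, Wang and Zhao~\cite{lwz} recently showed that for countable connected graphs the colours can be taken from arbitrary lists of size two. For uncountable graphs, the known results concern special classes. Polat's work~\cite{polat} implies that a tree with infinite motion $m$ and degrees at most $2^m$ has a distinguishing $2$-vertex colouring, see~\cite{iklps}. Stawiski and Wilson~\cite{sw} proved $D'(G)\le 2$ for connected regular graphs of infinite degree. They also proved $D'(G)\le 3$ under the hypothesis of the following question, and they asked separately about its special case of graphs with at most $2^{\aleph_0}$ vertices.

\begin{que}[Stawiski and Wilson~\cite{sw}]
\label{que:sw}
Suppose that all degrees of $G$ are infinite and that, for each infinite cardinal $\alpha$, at most $2^\alpha$ vertices have degree $\alpha$. Is $D'(G)\le 2$?
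\end{que}

Countability cannot simply be dropped from Theorem~\ref{thm:lehner}. Call a non-empty vertex set $K$ inducing a connected subgraph a \emph{part}, and let its \emph{weight} $\|K\|$ be the number of edges with at least one end in $K$. The \emph{twins} of $K$ are its images under the automorphisms that fix all neighbours of $K$ outside $K$. Let $t(K)$ be their number, counting $K$ itself. If $t(K)>2^{\|K\|}$, then in every $2$-edge colouring two twins are coloured alike and can be exchanged. Our main result says that this is the only obstruction.

\begin{thm}
\label{thm:main}
For a graph $G=(V,E)$ of any cardinality with infinite edge motion, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $D'(G)\le 2$.
\item \label{itm:twin} $t(K)\le 2^{\|K\|}$ for every part $K$.
\item $G$ has $2^{|E|}$ pairwise non-isomorphic distinguishing $2$-edge colourings.
\end{enumerate}
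\end{thm}

Condition~\ref{itm:twin} is the analogue for general graphs of Polat's condition on the branches of a tree. It holds whenever $|V|\le 2^m$, where $m$ is the edge motion. Hence Theorem~\ref{thm:lehner} extends to graphs with at most $2^{\aleph_0}$ vertices, and this is best possible. The condition also holds in the setting of Question~\ref{que:sw}, so both questions of Stawiski and Wilson have a positive answer. We prove these statements in Section~\ref{sec:two}. In Section~\ref{sec:many} we deduce a formula for $D'(G)$ for all graphs with infinite edge motion. List colourings are not treated here.

Our handling of countable parts follows Lehner~\cite{lehner}. From Stawiski and Wilson~\cite{sw} we take the ideas of embedding Babai's asymmetric trees and of identifying a vertex by its edges to vertices that are already fixed. They use a third colour to keep these two devices apart, and much of the work below goes into doing without it.

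\section{Notions and notations}

Graphs are simple, and we assume the axiom of choice. Degrees are always taken in $G$ unless we say otherwise. An automorphism $\gamma$ \emph{carries} a colouring $c$ to $c'$ if $c'\circ\gamma=c$, and then $c$ and $c'$ are \emph{isomorphic}. The graph $G$ has \emph{edge motion} at least $m$ if each non-trivial automorphism moves at least $m$ edges. Our two colours are black and white.

For a part $K$, let $\partial K$ be the set of vertices outside $K$ with a neighbour in $K$, and let $E(K)$ be the set of edges with an end in $K$. Such an edge is \emph{inner} if both ends lie in $K$, and \emph{outer} otherwise. We write $\Aut K$ for the group of automorphisms of $G$ that fix every vertex outside $K$.

The twins of $K$ are components of $G-\partial K$, so they are pairwise disjoint and non-adjacent. If $\gamma\in\Aut G$ fixes $\partial K$ pointwise, define $\gamma_K$ to be $\gamma$ on $K$, to be $\gamma^{-1}$ on $\gamma K$ if $\gamma K\neq K$, and to be the identity elsewhere. This is an automorphism which moves only edges in $E(K)\cup E(\gamma K)$.

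We use the standard \emph{disjoint refinement} property: if $\theta$ is infinite, then any family of at most $\theta$ sets of size $\theta$ has pairwise disjoint subsets of size $\theta$. We also need the following result, in which asymmetric means having no non-trivial automorphism.

\begin{thm}[Babai~\cite{babai77}]
\label{thm:babai}
For every infinite cardinal $\lambda$ there are $2^\lambda$ pairwise non-isomorphic asymmetric trees with $\lambda$ vertices.
\end{thm}

\section{Infinite edge motion and two colours}
\label{sec:two}

Throughout this section $G$ has infinite edge motion. In the proof of Theorem~\ref{thm:main} we allow $G$ to carry a fixed edge labelling, which all automorphisms are then required to preserve. This has no effect on the arguments and is needed only in Section~\ref{sec:many}.

\begin{lem}
\label{lem:necessary}
If $D'(G)\le k$, then $t(K)\le k^{\|K\|}$ for every part $K$.
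\end{lem}

\begin{proof}
Let $c$ be a distinguishing edge colouring with $k$ colours. For each twin choose an automorphism $\gamma$ which fixes $\partial K$ pointwise and maps $K$ to that twin. If two of the colourings $c\circ\gamma$ agreed on $E(K)$, then exchanging the two twins would preserve $c$.
\end{proof}

The next two lemmas are essentially contained in~\cite{lehner}. We prove them in the form we need.

\begin{lem}
\label{lem:finite}
If $\|K\|$ is finite and $\gamma\in\Aut G$ fixes $\partial K$ pointwise, then $\gamma$ fixes $K$ pointwise. In particular $t(K)=1$. Moreover, the vertices moved by any automorphism induce a subgraph all of whose components have infinite weight.
\end{lem}

\begin{proof}
The automorphism $\gamma_K$ moves finitely many edges, so it is trivial. For the last statement, note that the boundary of such a component is fixed pointwise.
\end{proof}

\begin{lem}
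\label{lem:locfin}
Let $K$ be an infinite part whose vertices have finite degree, and let $L$ be an infinite set of integers greater than $1$. There is a colouring of the inner edges of $K$ which no non-trivial element of $\Aut K$ preserves and whose black edges form disjoint paths, one of each length in $L\cup\{1\}$.
\end{lem}

\begin{proof}
Fix an inner edge $e$, and let $S_i$ be the finite set of vertices at distance $i$ from $e$ within $K$. Let $L=\{l_1,l_2,\dots\}$. Given paths $P_1,\dots,P_{n-1}$, let $\Gamma_n$ consist of the elements of $\Aut K$ that fix $e$ setwise and these paths pointwise.

If $\Gamma_n$ is trivial, let $P_n$ be any path of length $l_n$ in $K$ avoiding $e$ and the earlier paths. Otherwise take the least $i\ge1$ such that some $\gamma\in\Gamma_n$ moves a vertex of $S_i$. By Lemma~\ref{lem:finite} and K\H{o}nig's lemma, $i$ exists and this vertex starts a ray of vertices moved by $\gamma$. Let $P_n$ consist of the $l_n$ edges following the last vertex of the ray in $S_i$. It avoids $e$ and the earlier paths, and exactly one of its ends lies in $S_i$.

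Colour $e$ and all $P_n$ black and the other edges white. A colour preserving $\gamma\in\Aut K$ stabilises $e$, each $S_i$ and each $P_n$, so it fixes pointwise all paths chosen by the second rule. If the first rule is ever used, then $\gamma$ is therefore trivial. If not, then each value of $i$ occurs only finitely often. Thus $\gamma$ fixes all vertices outside $S_0$ and is trivial by Lemma~\ref{lem:finite}.
\end{proof}

We shall prove Theorem~\ref{thm:main} by induction on the weight of a part $X$. Call $x\in X$ \emph{external} in $X$ if $\deg x$ is infinite and $x$ has fewer than $\deg x$ neighbours in $X$. A \emph{target assignment} $A$ gives each external $x$ a set $A(x)$ of $\deg x$ neighbours outside $X$. Given a colouring, call $x$ \emph{loud} in $X$ if $\deg x$ is infinite and black edges join $x$ to $\deg x$ many vertices of $X$ of larger degree. A family $\mathcal C$ of $2$-colourings of $E(X)$ is \emph{good} for $A$ if the following hold.
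\begin{enumerate}[label=(\alph*)]
\item \label{itm:a} No non-trivial element of $\Aut X$ carries a member of $\mathcal C$ to a member of $\mathcal C$.
\item \label{itm:b} If $x\in X$ has a black outer edge, then $x$ is external, it has $\deg x$ black outer edges, and all of them end in $A(x)$.
\item \label{itm:c} All members of $\mathcal C$ have the same loud vertices, and the same vertices in $X$ with a black outer edge.
\end{enumerate}

\begin{lem}
\label{lem:countable}
A part $X$ of weight $\aleph_0$ has a good family of size $2^{\aleph_0}$ for every target assignment $A$.
\end{lem}

\begin{proof}
No vertex can be loud. Let $T$ be the set of vertices of infinite degree in $X$. If $T$ is empty, apply Lemma~\ref{lem:locfin} to every $L$ and colour the outer edges white.

Otherwise fix $z\in T$ and start with all edges white. Colour the infinite components of $X-T$ by Lemma~\ref{lem:locfin}, using different sets $L$. For the external vertices $x$ choose pairwise disjoint infinite sets $A'(x)\subseteq A(x)$, and blacken the edges from $x$ to $A'(x)$. Let $t_1,t_2,\dots$ be the non-external vertices of $T\setminus\{z\}$. In turn, blacken edges from $t_n$ to $X\setminus\{z,t_1,\dots,t_{n-1}\}$ until $t_n$ has exactly $n$ black edges in $X-z$. Finally let $W$ be the set of edges from $z$ to $A'(z)$ if $z$ is external, and the set of inner edges at $z$ otherwise. For each infinite subset of $W$, recolour $W$ so that exactly this subset is black.

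These colourings satisfy \ref{itm:b} and~\ref{itm:c}. Let $\gamma\in\Aut X$ carry one of them to another. It fixes the external vertices, since the sets $A'(x)$ are disjoint. If $z$ is not external, then it is the only vertex with infinitely many black inner edges, so $\gamma$ fixes $z$ in either case. Hence $\gamma$ fixes each $t_n$. By Lemmas~\ref{lem:finite} and~\ref{lem:locfin} it fixes all components of $X-T$ pointwise.
\end{proof}

\begin{prop}
\label{prop:main}
Assume that $t(K)\le 2^{\|K\|}$ for all parts $K$. Then every part $X$ of infinite weight $\kappa$ has a good family of size $2^\kappa$ for every target assignment $A$.
\end{prop}

The plan is to choose a set $U\subseteq X$ whose removal leaves parts of smaller weight. These are coloured by induction, while the vertices of $U$ are identified by disjoint black trees. The smaller parts may need black edges into $U$, but these will come from loud vertices and can thus be told apart from the trees. A small set $Z\subseteq U$ is kept aside to produce $2^\kappa$ different colourings.

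\begin{proof}
We use induction on $\kappa$. By Lemma~\ref{lem:countable} we may assume that $\kappa$ is uncountable. The words external, loud, inner and outer refer to $X$ unless another part is named. The \emph{class} $[K]$ of a part $K\subseteq X$ is the set of its images under the elements of $\Aut X$ that fix $\partial K$ pointwise. Its members are twins of $K$.

\step{Step 1: Stages.}
If $X$ has a vertex of degree $\kappa$, call it $r$ and put $\nu_0=\aleph_1$. If not, then since $X$ is connected, $\kappa$ is singular and the degrees in $X$ are unbounded below $\kappa$. In this case put $\nu_0=(\cf\kappa)^+$ and choose $r\in X$ of degree at least $\nu_0$. Let $R$ be the set of all $y$ for which there is an $r$--$y$ path in $X$ on which no vertex has larger degree than $y$.

In the first case let $Z=\{r\}$. In the second case the degrees in $R$ are unbounded below $\kappa$, because $R$ contains a vertex of largest degree from every path in $X$ starting at $r$. So we can choose $Z=\{z_i\mid i<\cf\kappa\}\subseteq R$ with degrees unbounded below $\kappa$ and $\deg z_i>\sum_{j<i}\deg z_j$. In both cases $|Z|<\nu_0$, and the degrees in $Z$ are distinct, at least $\nu_0$, and have sum $\kappa$.

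Enumerate $X$, starting with $r$, and also the neighbours in $X$ of each vertex, always in the least possible order type. For a cardinal $\mu$ with $\nu_0\le\mu\le\kappa$, let $M_\mu$ be the smallest set which contains the vertices of index less than $\mu$ and, with each vertex, its neighbours of index less than $\mu$. Put $M_\mu=\emptyset$ for $\mu<\nu_0$. Then $|M_\mu|\le\mu$ and $M_\kappa=X$, and for a limit cardinal $\mu$ the set $M_\mu$ is the union of the earlier ones. Hence the \emph{stage} $s(x)=\min\{\mu\mid x\in M_\mu\}$ is a successor cardinal. For adjacent $x,y\in X$ we have
\begin{equation}
\label{eq:stage}
s(y)\le\max\{s(x),\deg x\}.
\end{equation}
Let $T=\{x\in X\mid \deg x\ge s(x)\}$. By~\eqref{eq:stage} we have $R\subseteq T$.

From now on $\nu=\mu^+$ denotes a successor cardinal with $\nu_0\le\nu\le\kappa$. A \emph{$\nu$-flap} is a component of the subgraph induced by the vertices of $X$ of degree less than $\nu$. It has weight at most $\mu$, and $\Aut X$ permutes the $\nu$-flaps. We call the components of $X-T$ \emph{gadgets}.
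\begin{enumerate}[label=(F\arabic*)]
\item \label{F1} All vertices of a gadget $K$ have the same stage $\nu$, and $K$ is a $\nu$-flap. The vertices of $\partial K\cap X$ lie in $T$ and have stage at most $\nu$.
\item \label{F2} Let $C\subseteq X$ be a part with all degrees at most $\theta$. If $C$ meets $M_\theta$, in particular if it meets $T$, then $C\cup(\partial C\cap X)\subseteq M_\theta$. If a $\nu$-flap $C$ meets $M_\mu$, then $\partial C\cap X\subseteq T\cap M_\mu$.
\end{enumerate}
Indeed, if $x\notin T$, then \eqref{eq:stage} gives $s(y)\le s(x)$ for its neighbours $y\in X$. If such a $y$ lies in $T$, then also $s(x)\le\max\{s(y),\deg y\}=\deg y$. This proves~\ref{F1}, and \ref{F2} is immediate from~\eqref{eq:stage}.

\step{Step 2: Pieces.}
We cover $T\setminus Z$ by disjoint trees in $X-Z$, called \emph{pieces}, working through the stages in increasing order. Fix a stage $\nu=\mu^+$, and let $\lambda$ be the least cardinal with $2^\lambda\ge\nu$. Then $\aleph_0\le\lambda\le\mu$, and $2^\sigma\le\mu$ for $\sigma<\lambda$. A piece of stage $\nu$ will have at most $\lambda$ vertices, all of stage $\nu$. Each gadget will meet at most one piece, and it will do so in a finite path.

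Enumerate the vertices of $T\setminus Z$ of stage $\nu$ in order type at most $\nu$. At any given moment, call such a vertex, or a gadget of stage $\nu$, \emph{fresh} if it meets no piece built so far. Each new piece will contain the first fresh vertex $v_0$. So the earlier pieces of all stages have at most $\mu$ vertices in total.

A \emph{step} is an edge between two fresh vertices, or a path between them whose interior lies in one fresh gadget. A fresh vertex $v$ is a \emph{source} if it is external, or if there is a set $S\ni v$ with $|S|<\lambda$ which is the set of fresh boundary vertices of $\nu$ many fresh gadgets.

Suppose that $v$ is fresh and not a source, and that we forbid a set $Y\ni v$ of fewer than $\lambda$ fresh vertices and at most $\mu$ gadgets. Then some step from $v$ ends outside $Y$ and avoids the forbidden gadgets. To see this, note that $v$ is not external, so it has $\nu$ neighbours of stage $\nu$. If $\nu$ of them lie in $T$, a single edge will do. Otherwise $v$ is adjacent to $\nu$ fresh gadgets that are not forbidden. If their fresh boundary vertices all lay in $Y$, then $v$ would be a source, since $2^{|Y|}\le\mu$.

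We now build the new piece $P$ in one of three ways.

\emph{Tree pieces.} Suppose that no source can be reached from $v_0$ by zero or more steps. For a piece $P'$, let $\rho(P')$ be the graph on its vertices of degree at least $\nu$ in $G$, two of them being adjacent if the path between them in $P'$ contains no third one. By Theorem~\ref{thm:babai} there is an asymmetric tree $B$ with $\lambda$ vertices which is not isomorphic to $\rho(P')$ for any earlier piece $P'$. Enumerate $B$ in order type $\lambda$ so that every initial segment is connected. Starting at $v_0$ and using the previous paragraph, embed $B$ vertex by vertex, representing its edges by steps and using no gadget twice. The result is $P$, and $\rho(P)\cong B$.

\emph{Path pieces.} Otherwise take a shortest sequence of steps from $v_0$ to a source $v$. No gadget occurs twice, so the steps form a path, and $v$ is the only source on it. If $v$ is external, this path is $P$.

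\emph{Link pieces.} If $v$ is not external, take $S\ni v$ and $\nu$ gadgets as in the definition of a source. All vertices of $S$ are sources, so the path meets $S$ only in $v$. Choose a tree with vertex set $S$ in which no non-trivial automorphism fixes $v$. A path starting at $v$ works if $S$ is finite, and Theorem~\ref{thm:babai} applies otherwise. Represent its edges by steps through distinct unused gadgets from our family. Together with the path this gives a tree $P^-$ with fewer than $\lambda$ vertices. Let $\mathcal K$ be the set of the $\nu$ gadgets of the family that are still unused. We shall obtain $P$ by adding one edge $vx$, where $x$ lies in some $K\in\mathcal K$, the \emph{link gadget} of $P$. It remains to choose $K$.

A \emph{threat} consists of an earlier piece $P'$, a leaf $x'$ of $P'$ with $\deg x'<\nu$, and an isomorphism $f\colon P^-\to P'-x'$. As $P^-$ has fewer than $\lambda$ vertices, there are at most $\mu$ threats. Given a threat, let $K'$ be the $\nu$-flap containing $x'$. Then
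\begin{equation}
\label{eq:old}
\text{every vertex of $\partial K'\cap X$ lies in $Z$ or in a piece built before $P$.}
\end{equation}
If $P'$ has an earlier stage, this follows from~\ref{F2}. If $P'$ has stage $\nu$, then $K'$ is its link gadget, and all boundary vertices of $K'$ that were fresh at that time were put into~$P'$.

Call $K\in\mathcal K$ \emph{exposed} to the threat if some $\delta\in\Aut X$ maps $K$ onto $K'$, agrees with $f$ on $S$, and fixes $\partial K\setminus S$ pointwise. Two gadgets $K_1,K_2$ exposed to the same threat by $\delta_1,\delta_2$ lie in the same class. Indeed $\partial K_i\setminus S=\partial K'\setminus f(S)$, so $\delta_2^{-1}\delta_1$ fixes their common boundary pointwise.

If some $K\in\mathcal K$ is exposed to no threat, we choose it. Otherwise $\nu$ members of $\mathcal K$ are exposed to the same threat. We then choose $K$ among these and call $P$ \emph{critical}. No later piece uses a member of $[K]$, because $\partial K$ has no fresh vertex left.

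\step{Step 3: A first colouring.}
Let $U$ consist of $T$ and the vertices of all pieces. The components of $X-U$ are called \emph{remainders}. They lie in gadgets, so they have weight less than $\kappa$. A gadget which meets no piece is a remainder, and we call it \emph{passive}. If $x\in X\setminus Z$ has a neighbour in $Z$, then the edge from $x$ to the one of least degree is called \emph{free}.

We define a colouring $c^0$ of $E(X)$. An edge with both ends in $U$ is black if and only if it is an edge of a piece. At most $\theta$ vertices of $T$ have degree $\theta$, since they lie in $M_\theta$. So for the external $x\in T$ we can choose sets $A'(x)\subseteq A(x)$ of size $\deg x$ which are disjoint for distinct vertices of equal degree. The edges from $x$ to $A'(x)$ are black, and all other outer edges at $U$ are white. For a remainder $K$ of finite weight, $E(K)$ is white.

Let $K$ be a remainder of infinite weight, and let $x$ be external in $K$. If $x$ has $\deg x$ neighbours in $T$, let $A_K(x)$ be the set of those joined to $x$ by a non-free edge. Their degrees exceed $\deg x$ by~\ref{F1}. Otherwise $x$ is external in $X$, since it has only finitely many neighbours in $U\setminus T$, and we put $A_K(x)=A(x)$. By induction there is a family $\mathcal C_K$ of $2^{\|K\|}$ colourings of $E(K)$ which is good for $A_K$. All its members colour the free edges white.

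For $K_1,K_2$ in the same class, two colourings of $E(K_1)$ and $E(K_2)$ have the same \emph{type} if some element of $\Aut X$ fixing $\partial K_1$ pointwise maps $K_1$ onto $K_2$ and carries the first to the second. By~\ref{itm:a}, the members of $\mathcal C_K$ have distinct types. Each $\delta\in\Aut X$ induces a bijection from the types of $[K]$ to those of $[\delta K]$, which depends only on the restriction of $\delta$ to $\partial K$.

For every remainder $K$ of infinite weight we choose $c_K,c_K'\in\mathcal C_K$, and we let $c^0=c_K$ on $E(K)$. Write $\Theta[K]$ for the set of types of the colourings $c_{K_1}$, where $K_1$ runs through the passive gadgets in $[K]$. We require the following.
\begin{enumerate}[label=(T\arabic*)]
\item \label{T1} All colourings chosen for the remainders in one class have distinct types.
\item \label{T2} If $K$ is a passive gadget and $C\in[K]$ meets $T$, then the type of $c^0$ on $E(C)$ differs from those of $c_K$ and $c'_K$.
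\item \label{T3} If the link gadget $K$ of a critical piece of stage $\nu$ is exposed to a threat by $\delta$, then the symmetric difference of $\delta\Theta[K]$ and $\Theta[\delta K]$ has size at least $\nu$.
\end{enumerate}

We treat the classes in order of increasing weight $\theta$. The parts $C$ in~\ref{T2} lie in $M_\theta$ by~\ref{F2}, so a class contains at most $\theta$ of them. A remainder incident to an edge of $E(C)$ meets $C$, because $\partial C\cap X\subseteq T$. It thus lies in a gadget of stage at most $\theta$ and has weight less than $\theta$. So $c^0$ is already defined on $E(C)$, and \ref{T2} excludes at most $\theta$ types. A class has at most $2^\theta$ members by assumption. By disjoint refinement we can therefore allot to its remainders $K$ pairwise disjoint sets of $2^\theta$ non-excluded types of members of $\mathcal C_K$. Choosing two different types from each set ensures \ref{T1} and~\ref{T2}.

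Among the classes of weight $\theta$, treat those containing the link gadget of a critical piece last, and in the order of these pieces. In the situation of~\ref{T3}, the class $[\delta K]$ then precedes $[K]$ by~\eqref{eq:old}. The class $[K]$ contains at least $\nu$ passive gadgets, so $2^\theta\ge\nu$. Hence there are $\nu$ choices of the colourings $c_{K_1}$ for which the resulting sets $\Theta[K]$ are pairwise disjoint and of size at least $\nu$. Each of the at most $\mu$ threats rules out at most one of these choices. Thus \ref{T3} can be met as well.

\step{Step 4: Varying the colouring.}
For each $z\in Z$ we define a set $W_z$ of $\deg z$ edges at $z$. If $z$ is external, take the edges to $A'(z)$. Otherwise $z$ has $\deg z$ free edges, by the choice of $Z$. Split them into three groups, according to whether the other end has larger degree than $z$, has smaller degree and is loud under $c^0$, or neither. Let $W_z$ be a group of size $\deg z$.

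A \emph{pattern} $p$ selects a subset of size $\deg z$ from each $W_z$. There are $2^\kappa$ patterns. Given $p$, change $c^0$ so that exactly the selected edges of each $W_z$ are black. Then go through the passive gadgets $K$ of infinite weight in order of increasing weight. If $[K]$ has a member $C$ containing $r$, and the current colourings of $E(K)$ and $E(C)$ have the same type, then \emph{switch} $K$: replace $c_K$ by $c_K'$ on the non-free edges. Call the final colouring $c_p$.

As in Step 3, the colouring of $E(C)$ is final when $K$ is considered. An element of $\Aut X$ which fixes $\partial K$ pointwise maps the free edges of $E(K)$ onto those of $E(K_1)$, where $K_1$ is the image of $K$, whenever both are gadgets. So the types in~\ref{T1} remain distinct for passive gadgets however the free edges are coloured. Consequently at most one member of each class is switched, and
\begin{equation}
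\label{eq:root}
\text{under $c_p$, no passive gadget $K$ has the same type as a $C\in[K]$ with $r\in C$.}
\end{equation}

The colourings $c_p$ satisfy~\ref{itm:b} by construction. A vertex $x$ of a remainder $K$ is loud in $X$ if and only if it is loud in $K$ or has $\deg x$ black edges to a set $A_K(x)\subseteq T$. By~\ref{itm:c} for $\mathcal C_K$, this does not depend on the member of $\mathcal C_K$ in use, and neither does the presence of black outer edges at $x$. No vertex of $U\setminus Z$ is loud: its black edges to vertices of $X$ of larger degree are free or belong to its piece, and a vertex of $T$ of stage $\nu$ has at most $\lambda<\nu$ such edges. A vertex $z\in Z$ is loud if and only if $W_z$ is the first group. Hence the $c_p$ satisfy~\ref{itm:c}.

Let $H_p$ be the graph on $X$ formed by the black inner edges of $c_p$, omitting each edge $xy$ with $x$ loud and $\deg x<\deg y$. In particular, all non-free black edges between remainders and $U$ are omitted. This gives the following.
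\begin{enumerate}[label=(H\arabic*)]
\item \label{H1} The edges of $H_p$ at $u\in U\setminus Z$ are those of its piece and possibly its free edge. If $\deg u$ is infinite, there are fewer than $\deg u$ of them. If there are none, then $u$ has a black outer edge.
\item \label{H2} If $z\in Z$ has no black outer edge, then its degree in $H_p$ is $0$ or $\deg z$.
\end{enumerate}

\step{Step 5: No vertex of $U$ is moved to another one.}
Let $\Gamma$ be the set of all $\gamma\in\Aut X$ that carry some $c_p$ to some $c_q$. It is closed under inverses, and such a $\gamma$ maps $H_p$ onto $H_q$. We claim that
\begin{equation}
\label{eq:claim}
\text{if $\gamma\in\Gamma$ and $u,\gamma u\in U$, then $\gamma$ fixes $u$ and any piece containing $u$ pointwise.}
\end{equation}

If one of $u$ and $\gamma u$ has a black outer edge, then both are external vertices of $T$ with the same degree and the same black outer neighbours. So $\gamma u=u$ by the choice of the sets $A'(x)$. Otherwise \ref{H1} and~\ref{H2} show that $u\in Z$ if and only if $\gamma u\in Z$. As the degrees in $Z$ are distinct, \eqref{eq:claim} holds whenever $u$ or $\gamma u$ lies in $Z$.

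Now let $u$ and $\gamma u$ lie in pieces $P$ and $P'$. By~\ref{H1} and the case just settled, $\gamma$ maps the neighbours of $u$ in $P$ onto those of $\gamma u$ in $P'$. By connectedness it maps $P$ isomorphically onto $P'$. Passing to $\gamma^{-1}$ if necessary, we may assume that $P'$ is not later than $P$. We argue by induction on $P$, and let $\nu=\mu^+$ be its stage.

If $P$ is a tree piece, then $\rho(P)\cong\rho(P')$, since $\gamma$ preserves degrees. Thus $P'=P$, and $\gamma$ fixes $P$ pointwise because $\rho(P)$ is asymmetric. If $P$ is a path piece, then its external end is fixed, so all of $P$ is.

Let $P$ be a link piece, with $v,S,x,K$ as in Step 2. Suppose first that $P'=P$. Since $x$ is the only leaf of $P$ whose degree in $G$ is less than $\nu$, it is fixed. Hence $\gamma$ fixes $v$ and stabilises $K$ and $S=\partial K\cap P$. It then fixes the tree on $S$ pointwise, and therefore all of $P$.

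Suppose finally that $P'$ is earlier than $P$. Then $P'$, $\gamma x$ and the restriction of $\gamma$ to $P^-$ form a threat, with $K'=\gamma K$. A vertex $y\in(\partial K\cap X)\setminus S$ lies in $Z$ or in a piece earlier than $P$, and so does $\gamma y$ by~\eqref{eq:old}. By induction $\gamma y=y$. Thus $K$ is exposed to this threat by $\gamma$, and $P$ is critical.

The members of $[K]$ and $[K']$ are $\nu$-flaps. At most $\mu$ of them meet $T$, by~\ref{F2}. The others are gadgets, since their boundary vertices in $X$ lie in $T$. If such a gadget meets a piece, then so does its boundary, so that piece is $P$ or an earlier one. Hence all but at most $\mu$ members $K_1$ of $[K]$ have the property that $K_1$ and $\gamma K_1$ are passive gadgets, switched neither in $c_p$ nor in $c_q$. Neither $S$ nor $\gamma S$ meets $Z$, and $\gamma$ fixes the rest of $\partial K$. So $\gamma$ maps the free edges of $E(K_1)$ onto those of $E(\gamma K_1)$, and it carries $c_{K_1}$ to $c_{\gamma K_1}$. Therefore $\gamma\Theta[K]$ and $\Theta[K']$ differ in at most $\mu$ types. This contradicts~\ref{T3} and proves~\eqref{eq:claim}.

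\step{Step 6: Conclusion.}
Suppose that $\gamma\in\Gamma$ maps a vertex of $T$ into a gadget $K$, say of stage $\nu=\mu^+$. Then $C=\gamma^{-1}K$ is a $\nu$-flap meeting $T$, so $\partial C\cap X\subseteq T\cap M_\mu$ by~\ref{F2}. This set is mapped onto $\partial K\cap X\subseteq T$, so it is fixed pointwise by~\eqref{eq:claim}. Hence $C\in[K]$. Moreover $K$ is passive, because no vertex of $\partial K\cap X$ has stage $\nu$. We use this observation twice.

First, if $\gamma$ preserves some $c_p$, then the observation and~\eqref{eq:root} give $\gamma r\in T$. So $\gamma r=r$ by~\eqref{eq:claim}.

Second, we show that every $\gamma\in\Gamma$ with $\gamma r=r$ is trivial. Let $\gamma$ carry $c_p$ to $c_q$. It stabilises $R\subseteq T$, so it fixes $Z$ pointwise by~\eqref{eq:claim} and permutes the free edges. Assume that it maps a vertex of $T$ into a gadget $K$, and let $C$ be as above. Then $r\notin C$, and since $C$ is a flap, it follows that $C\cap R=\emptyset$. A switched gadget has the same boundary as a flap containing $r$, so its boundary vertices in $X$ lie in $R$. As $C$ is connected, meets $T$ and avoids $R$, it meets no switched gadget. Hence $c_p$ and $c^0$ agree on the non-free edges of $E(C)$. Thus $\gamma$ carries the restriction of $c^0$ to $E(C)$ to $c_K$ or $c_K'$, contrary to~\ref{T2}.

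So $\gamma T\subseteq T$, and $\gamma$ fixes $U$ pointwise by~\eqref{eq:claim}. It therefore maps each remainder to a remainder in the same class. Those of finite weight are fixed pointwise by Lemma~\ref{lem:finite}. A remainder $K$ of infinite weight is stabilised by~\ref{T1}, and then fixed pointwise by~\ref{itm:a} for $\mathcal C_K$. Hence $\gamma$ is trivial.

It follows that no non-trivial element of $\Aut X$ preserves any $c_p$. Furthermore, if $\gamma_1,\gamma_2\in\Aut X$ carry $c_{q_1},c_{q_2}$ to $c_p$ and $\gamma_1r=\gamma_2r$, then $\gamma_2^{-1}\gamma_1$ is trivial, so $q_1=q_2$. Each orbit of $\Aut X$ thus contains $c_q$ for at most $|X|\le\kappa$ patterns $q$, and our colourings meet $2^\kappa$ orbits. Taking one colouring from each of these orbits gives a good family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (iii) implies (i), and (i) implies (ii) by Lemma~\ref{lem:necessary}. Assume (ii). The twins of a component $K$ of $G$ are the components isomorphic to it. If $\|K\|$ is infinite, then Proposition~\ref{prop:main} gives $2^{\|K\|}$ non-isomorphic distinguishing colourings of $K$. By (ii) and disjoint refinement, we can keep $2^{\|K\|}$ of them for each such component so that no colouring kept for one is isomorphic to a colouring kept for another. If $\|K\|$ is finite, keep all $2^{\|K\|}$ colourings; by Lemma~\ref{lem:finite} every automorphism fixes $K$ pointwise. Combining the kept colourings in all possible ways yields $\prod_K2^{\|K\|}=2^{|E|}$ non-isomorphic distinguishing colourings of $G$.
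\end{proof}

\begin{cor}
\label{cor:motion}
Let $m$ be an infinite cardinal and let $G$ have edge motion at least $m$. If $D'(G)\le 2^m$, then $G$ has $2^{|E|}$ non-isomorphic distinguishing $2$-edge colourings. This applies in particular if $|V|\le 2^m$, or if $G$ is connected and all degrees are at most $2^m$.
\end{cor}

\begin{proof}
If $t(K)>1$, then exchanging two twins shows that $\|K\|\ge m$. By Lemma~\ref{lem:necessary} we get $t(K)\le(2^m)^{\|K\|}=2^{\|K\|}$, so Theorem~\ref{thm:main} applies. In the two special cases $|E|\le 2^m$, and an injective edge colouring is distinguishing.
\end{proof}

The bound $2^m$ is sharp for every $m$. The complete bipartite graph with sides of size $m$ and $(2^m)^+$ has edge motion $m$ and, as observed in~\cite{sw}, distinguishing index $(2^m)^+$.

\begin{cor}
The answer to Question~\ref{que:sw} is yes.
\end{cor}

\begin{proof}
If an automorphism moves a vertex, then it moves all but at most one of the edges at that vertex. So $G$ has infinite edge motion. If a part $K$ contains a vertex of degree $\alpha$, then so does each of its pairwise disjoint twins. Hence $t(K)\le2^\alpha\le2^{\|K\|}$.
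\end{proof}

\section{Two colours vs.\ many colours}
\label{sec:many}

By Corollary~\ref{cor:motion}, the distinguishing index of a graph with infinite edge motion is either at most $2$ or greater than $2^{\aleph_0}$. We now show that the bound of Lemma~\ref{lem:necessary} gives its exact value in the second case as well.

\begin{thm}
Let $G$ have infinite edge motion and a non-trivial automorphism. Then $D'(G)$ is the least cardinal $k\ge2$ such that $t(K)\le k^{\|K\|}$ for every part $K$.
\end{thm}

\begin{proof}
Let $k$ be this cardinal. We have $D'(G)\ge k$ by Lemma~\ref{lem:necessary}. If $k$ is finite, then Lemma~\ref{lem:finite} shows that the condition for $k$ is the same as for $2$, and Theorem~\ref{thm:main} applies. So let $k$ be infinite.

Consider a component $C$ of the subgraph induced by the vertices of degree at most $k$. Then $\|C\|\le k$. Split a set of $k$ labels into disjoint sets of size $k$, one for each edge of $E(C)$, and let each edge take a label from its own set. This gives $k^{\|C\|}$ injective labellings of $E(C)$, and no automorphism stabilising $C$ carries one to another. The twins of $C$ are components of the same subgraph, and there are at most $k^{\|C\|}$ of them. So we can label all the sets $E(C)$ injectively in such a way that no exchange of two of these components preserves the labels. Label the remaining edges arbitrarily.

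We check condition~\ref{itm:twin} for the labelled graph. If $\|K\|>k$, then $t(K)\le k^{\|K\|}=2^{\|K\|}$. If $\|K\|\le k$, then $K$ lies in one of the components $C$. Suppose that a label preserving automorphism $\sigma$ exchanges $K$ with another twin and fixes all other vertices. It moves every edge of $E(K)$, and $E(K)$ is infinite by Lemma~\ref{lem:finite}. As the labels on $E(C)$ are distinct, $\sigma C\ne C$. Then $\sigma$ moves every vertex of $C$, so $C=K$, contrary to the choice of the labelling.

By Theorem~\ref{thm:main} for labelled graphs, there is a $2$-edge colouring which no non-trivial label preserving automorphism preserves. The pairs of label and colour form a distinguishing edge colouring of $G$ with $2k=k$ colours.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ac}
M.~O. Albertson and K.~L. Collins.
Symmetry breaking in graphs.
\emph{Electron. J. Combin.}, 3(1):R18, 1996.

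\bibitem{babai77}
L.~Babai.
Asymmetric trees with two prescribed degrees.
\emph{Acta Math. Acad. Sci. Hungar.}, 29:193--200, 1977.

\bibitem{babai22}
L.~Babai.
Asymmetric coloring of locally finite graphs and profinite permutation groups: Tucker's Conjecture confirmed.
\emph{J. Algebra}, 607:64--106, 2022.

\bibitem{bp}
I.~Broere and M.~Pil\'sniak.
The distinguishing index of infinite graphs.
\emph{Electron. J. Combin.}, 22(1):P1.78, 2015.

\bibitem{iklps}
W.~Imrich, R.~Kalinowski, F.~Lehner, M.~Pil\'sniak, and M.~Stawiski.
Distinguishing finite and infinite trees of arbitrary cardinality.
arXiv:2506.14402, 2025.

\bibitem{kp}
R.~Kalinowski and M.~Pil\'sniak.
Distinguishing graphs by edge-colourings.
\emph{European J. Combin.}, 45:124--131, 2015.

\bibitem{lehner}
F.~Lehner.
Breaking graph symmetries by edge colourings.
\emph{J. Combin. Theory Ser. B}, 127:205--214, 2017. arXiv:1604.08144.

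\bibitem{lwz}
H.~Lei, Y.~Wang, and Y.~Zhao.
Colorings breaking prescribed families of graph automorphisms.
arXiv:2611.02762, 2026.

\bibitem{polat}
N.~Polat.
Similarity and asymmetrization of trees.
\emph{Discrete Math.}, 109:221--238, 1992.

\bibitem{sw}
M.~Stawiski and T.~M. Wilson.
The distinguishing index of graphs with infinite minimum degree.
arXiv:2208.08271, 2022.

\bibitem{tucker}
T.~W. Tucker.
Distinguishing maps.
\emph{Electron. J. Combin.}, 18(1):P50, 2011.

\end{thebibliography}

\end{document}
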